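\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Diag}{\mathbf{D}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tame covers, maximal orders and log flat torsors}
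\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillibert and Zhao proved that a torsor under a finite flat group scheme, given away from a normal crossing divisor in a regular scheme, extends to a tame cover exactly when it extends to a log flat torsor, and that the log flat extension then provides the initial tame cover. We give a short proof of this theorem. In codimension one the extension is written down from the powers of one ideal in a maximal order, and Jacobson's density theorem shows that it is a torsor. A lemma of Auslander, whose proof we include, takes care of higher codimension. The local structure of tame stacks, the structure of linearly reductive group schemes and Abhyankar's lemma are not needed.
\end{abstract}


\section{Introduction}

Fix a noetherian regular scheme $X$, a normal crossing divisor $D$ on it, and a finite flat $X$-group scheme $G$. Put $U=X\setminus D$, and let $t$ be an fppf $G$-torsor on $U$. In general $t$ ramifies along $D$. When should this ramification be called tame?

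One answer comes from the tame stacks of Abramovich, Olsson and Vistoli \cite{aov}. Following \cite[Def.~3.1 and 4.1]{gz}, a \emph{tame $G$-cover} is a finite flat $X$-scheme $f:Y\to X$ with an action of $G$, which is a torsor over $U$ and for which $[Y/G]$ is a tame stack with moduli space $X$. The last condition means that $(f_*\cO_Y)^G=\cO_X$ and that the functor $\cM\mapsto(f_*\cM)^G$ is exact on $G$-equivariant quasi-coherent sheaves on $Y$.

Another answer comes from Kato's Kummer log flat topology \cite{kato}. One may ask that $t$ extend to a $G$-torsor for this topology, or \emph{log flat torsor}, on the log scheme $X(\log D)$ attached to the divisor.

Gillibert and Zhao \cite[Thm.~1.1]{gz} showed that the two answers agree. Our purpose is to give a simpler proof of their theorem, which we state with an extra condition $(c)$ that the proof supplies. An extension of $t$ always comes with an identification with $t$ over $U$, and morphisms of extensions respect these identifications.

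\begin{theorem}
\label{thm:main}
The following conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $t$ extends to a tame $G$-cover of $X$;
\item[$(b)$] $t$ extends to a log flat $G$-torsor $t^{\log}$ over $X(\log D)$;
\item[$(c)$] for each generic point $\eta$ of $D$, the fiber of $t$ over the fraction field of $\cO_{X,\eta}$ extends to a tame $G$-cover of $\Spec(\cO_{X,\eta})$.
\end{enumerate}
When they hold, $t^{\log}$ is unique up to unique isomorphism and is representable by a log scheme. Its underlying $G$-scheme is a tame $G$-cover, and is initial among the tame $G$-covers extending $t$.
\end{theorem}

The proof in \cite{gz} begins with the case where $G$ is linearly reductive. Such a group is locally an extension of a tame constant group by a diagonalizable one \cite{aov}. The constant part is handled by Abhyankar's lemma \cite{gm} in its logarithmic form, the diagonalizable part by log flat cohomology, and the two are assembled by means of a description of torsors due to Olsson. The universal property requires a further calculation with explicit Kummer torsors. The case of a general $G$ is then deduced from the local structure theorem for tame stacks \cite[Thm.~3.2]{aov}. The implication $(b)\Rightarrow(a)$ is proved separately, from the representability of log flat $\GL_n$-torsors, log flat descent for properties of morphisms, and the characterization of tameness by stabilizers.

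Related results have been obtained in the language of root stacks. Bresciani and Vistoli \cite{bv} proved a valuative criterion for proper tame stacks. Mehidi extended the linearly reductive case to log regular bases \cite{meh1}, and deduced a valuative criterion in higher dimension \cite{meh2}. These results apply in situations that we do not treat. Their proofs rest on the same structure theory from \cite{aov}, and \cite{meh1,meh2} take the representability of log flat torsors from \cite{gz}.

Our proof treats all $G$ at once, and never looks at a stabilizer. Over a discrete valuation ring with uniformizer $\pi$, enlarge the algebra of a tame cover to a maximal $G$-stable order $B$. Then $\pi B=I^e$, where $I$ is the largest proper $G$-stable ideal, and we form
$$
C=\bigoplus_{i=0}^{e-1} I^i\,\pi^{-i/e}.
$$
Tameness implies that the $I^i/I^{i+1}$, for $0\le i<e$, are pairwise non-isomorphic simple equivariant modules with only scalar endomorphisms. The density theorem then shows that $\Spec(C)$ is a torsor over the ring obtained by adjoining $\pi^{1/e}$. In higher dimension we intersect these algebras over the components of $D$. The result is a graded algebra which defines $t^{\log}$, and whose part of degree zero is the initial tame cover.

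Several ingredients have a history. Reading ramification from a twisted group ring goes back to Auslander, Goldman and Rim; see \cite{ar}. Maximal $G$-stable orders are the analogue of Brion's $G$-normalizations, and the invertibility of $I$ corresponds to his result on the ideals of orbits in $G$-normal curves \cite{brion}. The passage from a chain of lattices to a graded module is the usual one for parabolic bundles \cite{borne}. The step in higher codimension is Moret-Bailly's purity theorem for torsors \cite{mb,marrama}, which we obtain from Auslander's freeness criterion \cite{aus}. Describing log flat objects on Kummer covers is Kato's method; see \cite{tv,meh1,meh2} for its stack-theoretic form. Our contribution is the direct argument of Proposition~\ref{prop:dvr}, and the derivation of the whole theorem from one graded algebra. Besides textbook algebra and descent, we use only the four foundational facts on log schemes listed in subsection~\ref{sub:models}. No result of \cite{gz} or \cite{aov} is used.

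Section~\ref{sec:algebra} contains the algebra, and involves no log structures. In section~\ref{sec:log} we describe log flat torsors by graded algebras and identify their underlying schemes. In section~\ref{sec:main} we prove Theorem~\ref{thm:main}, and recover the linearly reductive case as a corollary.


\section{Galois algebras and tame orders}
\label{sec:algebra}

All our arguments are local on the base, so we assume that $G$ has constant rank $N$. We keep the letter $G$ for its base changes.

\subsection{Galois algebras}

Let $R$ be a noetherian base ring, and let $\cH$ be the Hopf algebra dual to $\cO(G)$, so that $G$-modules are the same as $\cH$-modules. A \emph{$G$-algebra} is a commutative $R$-algebra $A$ with an action of $G$. Equivariant $A$-modules will be called \emph{$(A,G)$-modules}. They are the modules over the smash product $A\#\cH$, a ring with underlying module $A\otimes_R\cH$. The action of this ring on $A$ is the map
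$$
j_A:A\otimes_R\cH\longrightarrow\End_R(A),\qquad a\otimes h\longmapsto\bigl(b\mapsto a\,h(b)\bigr).
$$

We say that $A$ is \emph{Galois} over $R$ if $\Spec(A)\to\Spec(R)$ is an fppf $G$-torsor. This holds if and only if $A$ is locally free of rank $N$ and $j_A$ is bijective, because $j_A$ is the $A$-linear dual of the map $A\otimes_RA\to A\otimes_R\cO(G)$ that occurs in the definition of a torsor. In that case, by fppf descent, $M\mapsto M^G$ is an equivalence from $(A,G)$-modules to $R$-modules, and $M=A\otimes_RM^G$.

We say that $A$ is \emph{tame} if $M\mapsto M^G$ is exact on $(A,G)$-modules. If $A\to B$ is a morphism of $G$-algebras and $A$ is tame, then $B$ is tame, by restriction of scalars. In particular, tameness is preserved by base change.

The next lemma will account for both the uniqueness and the universal property in Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:largest}
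Let $S$ be a noetherian normal domain with fraction field $K$, and let $C$ be a Galois $S$-algebra. Then $C$ contains every $G$-stable finite $S$-subalgebra $A$ of $C\otimes_SK$.
\end{lemma}

\begin{proof}
The compositum $AC$ is a $(C,G)$-module, so $AC=C\cdot(AC)^G$. But $(AC)^G$ is a finite $S$-subalgebra of $(C\otimes_SK)^G=K$, hence is equal to $S$.
\end{proof}

\subsection{Purity}

Over a noetherian normal domain, the bidual of a finite torsion-free module is the intersection of its localizations at the primes of height one \cite[Chap.~VII, \S4]{bourbaki}. Thus a map of reflexive modules which is bijective in codimension $\le1$ is bijective. The two statements of this subsection are known, and we give proofs for completeness.

\begin{proposition}[Moret-Bailly]
\label{prop:purity}
Let $S$ be a regular local ring, and let $C$ be a finite $G$-algebra over $S$, reflexive as an $S$-module. If $C$ is Galois at every prime of height $\le1$, then $C$ is Galois.
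\end{proposition}

This follows from a criterion for freeness.

\begin{lemma}[Auslander]
\label{lem:auslander}
Let $(S,\m)$ be a regular local ring, and let $M$ be a finite reflexive $S$-module of rank $m$ with $\End_S(M)\simeq M^m$. Then $M$ is free.
\end{lemma}

\begin{proof}
We use induction on $d=\dim S$. For $d\le2$ all finite reflexive modules are free, so let $d\ge3$. By induction, $M$ defines a vector bundle $\cM$ on the punctured spectrum $W$. We have $H^0(W,\cM)=M$. The module $E=H^1(W,\cM)=H^2_\m(M)$ has finite length, being Matlis dual to $\Ext^{d-2}_S(M,S)$.

Suppose $d=3$. The dual $M^\vee$ has depth at least $2$, hence a minimal free resolution $0\to S^b\to S^{b+m}\to M^\vee\to0$. Restrict it to $W$ and tensor with $\cM$. As $\cM^\vee\otimes\cM\simeq\cM^m$, we obtain an exact sequence
$$
E^b\xrightarrow{\ \varphi\ }E^{b+m}\longrightarrow E^m.
$$
Counting lengths shows that $\varphi$ is injective. But the matrix of $\varphi$ has entries in $\m$, so $\varphi$ kills the socle of $E^b$. Therefore $E^b=0$. If $b=0$, then $M=M^{\vee\vee}$ is free. If $E=0$, then $M$ has depth $3$, and is again free.

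Suppose $d\ge4$. Choose $s\in\m\setminus\m^2$, and let $M'$ be the bidual of $M/sM$ over $S/sS$. The reflexive modules $\End(M')$ and $(M')^m$ are isomorphic on the punctured spectrum of $S/sS$, hence isomorphic. So $M'$ is free by induction, and $H^1(W,\cM/s\cM)=0$ because $d-1\ge3$. This gives an exact sequence
$$
0\longrightarrow M\xrightarrow{\ s\ }M\longrightarrow M'\longrightarrow E\xrightarrow{\ s\ }E\longrightarrow0.
$$
By Nakayama's lemma $E=0$. Thus $M/sM=M'$, so $M$ is generated by $m$ elements and is free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:purity}]
The map $j_C$ has reflexive source and target and is bijective in codimension $\le1$, so it is bijective. In particular $\End_S(C)\simeq C^N$, and $C$ is free of rank $N$ by Lemma~\ref{lem:auslander}.
\end{proof}

\subsection{Tame orders over a discrete valuation ring}

In this subsection $R$ is a discrete valuation ring with uniformizer $\pi$, residue field $k$ and fraction field $K$, and $L$ is a Galois $K$-algebra, possibly non-reduced. A \emph{lattice} in a $K$-vector space is a finite $R$-submodule which spans it. A \emph{$G$-order} in $L$ is a $G$-stable $R$-subalgebra which is a lattice.

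If $M$ and $M'$ are $G$-stable lattices in $L$, then so are $MM'$ and
$$
(M:M')=\{a\in L\mid aM'\subseteq M\}.
$$
The stability of the latter follows from the identity $h(a)\,y=\sum h_{(1)}\bigl(a\cdot\iota(h_{(2)})(y)\bigr)$, where $\sum h_{(1)}\otimes h_{(2)}$ is the coproduct of $h\in\cH$ and $\iota$ is the antipode.

\begin{proposition}
\label{prop:dvr}
Assume that $L$ contains a tame $G$-order $A$. Then there is a divisor $e$ of $N$ with the following property. Let $R'=R[w]/(w^e-\pi)$, graded by $\Z/e\Z$ with $w$ in degree $1$. Then $L\otimes_RR'$ contains a graded $G$-stable $R'$-subalgebra which is Galois over $R'$.
\end{proposition}

\begin{proof}
\emph{Step 1: a maximal order.} Since $j_L$ is bijective, the image $\Lambda$ of $j_A$ is a lattice in $\End_K(L)$. If $B\supseteq A$ is a $G$-order, $a\in B$ and $\lambda\in\Lambda$, then the endomorphism $a\lambda$ of $L$ preserves $B$, so its trace lies in $R$. The trace form of the matrix algebra $\End_K(L)$ is nondegenerate, and we have just shown that all such $B$ lie in the dual lattice of $\Lambda$. Hence there is a maximal $G$-order $B\supseteq A$. It is tame because $A$ is, and $B^G=B\cap K=R$.

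\smallskip
\emph{Step 2: factoring $\pi$.} Let $I$ be the sum of all proper $G$-stable ideals $J$ of $B$. It contains $\pi$. Each $J^G$ lies in $\pi R$, so tameness, applied to the surjection $\bigoplus J\to I$, gives $I^G=\pi R$. Thus $I$ is the largest proper $G$-stable ideal.

We now argue as for Dedekind rings. By maximality of $B$ we have $(I:I)=B$. On the other hand $I'=(B:I)$ is strictly larger than $B$. Indeed, the proper ideal $I/\pi B$ of the artinian ring $B/\pi B$ is killed by some $c\in B\setminus\pi B$, and then $c/\pi\in I'$. It follows that the $G$-stable ideal $II'$ is not contained in $I$, so $II'=B$. Hence $I$ is invertible. As $B$ is semilocal, $I=bB$ for some $b\in L^\times$.

The length of $B/I^i$ over $R$ is $i\dim_k(B/I)$, so there is a largest $e\ge1$ with $\pi\in I^e$. The $G$-stable ideal $\pi I^{-e}$ is not contained in $I$, so it is $B$. Therefore
$$
\pi B=I^e\qquad\text{and}\qquad N=e\dim_k(B/I).
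$$

\smallskip
\emph{Step 3: density.} Put $V_i=I^i/I^{i+1}$. Tensoring with $I$ is an autoequivalence of the category of $(B,G)$-modules which takes $V_i$ to $V_{i+1}$. Since $V_0=B/I$ is simple, all the $V_i$ are simple, and
$$
\Hom_{B\#\cH}(V_i,V_{i+m})=\Hom_{B\#\cH}(V_0,V_m)=V_m^G=(I^m)^G/(I^{m+1})^G,
$$
the last equality by tameness. Now $(I^0)^G=R$, while $(I^m)^G=\pi R$ for $1\le m\le e$. So the group above is $k$ for $m=0$, and is zero for $0<m<e$. Thus $V_0,\dots,V_{e-1}$ are pairwise non-isomorphic simple modules, finite-dimensional over $k$, each with endomorphism ring $k$. By Jacobson's density theorem, the map
\begin{equation}
\label{eq:density}
B\#\cH\longrightarrow\prod_{i=0}^{e-1}\End_k(V_i)
\end{equation}
is surjective.

\smallskip
\emph{Step 4: the Galois algebra.} As $I^ew^{-e}=B$, the submodule $I^iw^{-i}$ of $L\otimes_RR'$ depends only on $i$ modulo $e$. Hence
$$
C=\bigoplus_{i=0}^{e-1}I^iw^{-i}
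$$
is a graded $G$-stable subring, in which $u=b/w$ is a unit. It contains $w=bu^{-1}$, and it is free of rank $N$ over the discrete valuation ring $R'$. Moreover $wC=bC$, so that $C/wC=\bigoplus_{i=0}^{e-1}V_i$ as a $(B,G)$-module.

Consider the image of $j_C$ in $\End_k(C/wC)$. By \eqref{eq:density} it contains all the block diagonal endomorphisms. It is also stable under left multiplication by $u$, which maps each of the $e$ summands isomorphically onto the next one, cyclically. So it is all of $\End_k(C/wC)$. By Nakayama's lemma $j_C$ is surjective. Its source and target are free of rank $N^2$ over $R'$, so it is bijective.
\end{proof}

\begin{remark}
For constant $G$, the order $B$ is the integral closure of $R$ in $L$, the ideal $I$ is its Jacobson radical, and $e$ is the usual ramification index.
\end{remark}


\section{Log flat torsors and graded algebras}
\label{sec:log}

Log schemes and their fiber products are fine and saturated (fs). Group schemes carry the inverse image of the log structure of the base. Torsors are sheaves for the Kummer log flat topology, and are not assumed to be representable. We write $\Diag(\Sigma)$ for the diagonalizable group with character group $\Sigma$.

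\subsection{Kummer models}
\label{sub:models}

We use the following facts.
\begin{enumerate}
\item[(L1)] Representable functors are sheaves for the Kummer log flat topology \cite[Thm.~3.1]{kato}.
\item[(L2)] Let $Z$ be a log scheme with a chart $Q$, and let $Q\to Q'$ be a Kummer morphism of fs monoids. Then $Z\otimes_{\Z[Q]}\Z[Q']$, with the chart $Q'$, is a covering of $Z$ and a torsor under $\Diag(Q'^{\rm gp}/Q^{\rm gp})$ \cite[2.2 and proof of Prop.~2.5]{kato}.
\item[(L3)] The morphisms of a covering family are open. If $Z$ has a chart $Q$ and $Z'\to Z$ is a covering with $Z'$ quasi-compact, then for some $n\ge1$ its base change along the covering attached to $n:Q\to Q$ is strict, and so is an ordinary fppf covering \cite[Prop.~2.5, Prop.~2.7(2) and its proof, end of \S1]{kato}.
\item[(L4)] Fs log structures satisfy descent along fppf coverings of schemes \cite[Appendix]{olsson}; see also \cite[\S8]{kato}.
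\end{enumerate}

Every point of $X$ has an \'etale neighborhood of the following form, which we call the \emph{local situation} and assume for the rest of this section. The scheme $X=\Spec(R)$ is integral and has a marked point $\xi$. The divisor $D$ is cut out by $x=x_1\cdots x_r$, where all the $x_i$ vanish at $\xi$. At any point of $X$, those $x_i$ which vanish are part of a regular system of parameters. The $x_i$ then define a chart $\N^r$ of $X(\log D)$. To \emph{shrink} $X$ is to replace it by an affine open neighborhood of $\xi$.

For $n\ge1$ put
$$
R_n=R[z_1,\dots,z_r]/(z_1^n-x_1,\dots,z_r^n-x_r),\qquad S=R_n\otimes_R\cO_{X,\xi}.
$$
These rings are graded by $(\Z/n\Z)^r$, the monomial $z^a$ having degree $a$. The ring $S$ is regular local, with the same residue field $k$ as $\cO_{X,\xi}$: one gets a regular system of parameters by replacing each $x_i$ with $z_i$. In particular its maximal ideal is homogeneous. Let $X_n$ be $\Spec(R_n)$ with the chart $\N^r$ given by the $z_i$. By (L2), $X_n\to X(\log D)$ is a torsor under $\Gamma=\mu_n^r$.

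Write $t=\Spec(F)$ and $F_n=F\otimes_RR_n$. This is a graded Galois algebra over $R_n[1/x]$, whose part of degree zero is $F$.

\begin{definition}
A \emph{Kummer model} of $t$ of level $n$ is a graded $G$-stable $R_n$-subalgebra $C\subseteq F_n$ which is Galois over $R_n$. We denote by $P_C$ the scheme $\Spec(C)$ with the inverse image of the log structure of $X_n$.
\end{definition}

Note that $C[1/x]=F_n$, since a morphism of torsors is an isomorphism.

\begin{lemma}
\label{lem:contains}
Let $C$ be a Kummer model of level $n$, and let $A\subseteq F_n$ be a $G$-stable finite $R$-subalgebra. After shrinking $X$, we have $A\subseteq C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:largest}, the $S$-algebra generated by $A$ lies in $C\otimes_{R_n}S=C\otimes_R\cO_{X,\xi}$. As $A$ is a finite $R$-module, the inclusion holds near $\xi$.
\end{proof}

\begin{proposition}
\label{prop:dictionary}
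For each Kummer model $C$, the grading defines an action of $\Gamma$ on $P_C$, and the quotient sheaf $T_C=P_C/\Gamma$ is a log flat $G$-torsor extending $t$. As an extension of $t$, it has no nontrivial automorphism. Conversely, let $T$ be a log flat $G$-torsor extending $t$. Then for every sufficiently divisible $n$ there is a Kummer model $C$ of level $n$ such that $T\simeq T_C$ as extensions of $t$.
\end{proposition}

\begin{proof}
Since $X_n\to X(\log D)$ is a $\Gamma$-torsor, pullback is an equivalence from $G$-torsors on $X(\log D)$ to $\Gamma$-equivariant $G$-torsors on $X_n$, with inverse $P\mapsto P/\Gamma$. Call a $G$-torsor on $X_n$ \emph{classical} if it is represented by an fppf torsor $\Spec(C)$ with the inverse image log structure. By (L1) and strictness, morphisms and $\Gamma$-equivariant structures of classical torsors are the same as those of their underlying schemes. So an equivariant structure is a grading of the $R_n$-algebra $C$ by $G$-stable submodules, compatible with that of $R_n$. An identification of the quotient with $t$ over $U$ is then an isomorphism $C[1/x]\simeq F_n$ of graded $G$-algebras over $R_n$. As $C$ is flat over $R$, it embeds in $C[1/x]$. Hence the extensions of $t$ which become classical on $X_n$ are exactly the $T_C$, and their automorphisms are trivial.

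It remains to show that $T$ becomes classical on some $X_n$; it then does so for all multiples of $n$. Choose a covering $Z\to X(\log D)$ which trivializes $T$. By (L3) we may take $Z$ quasi-compact, and its pullback to some $X_n$ is a strict fppf covering. Since $G$ is strict over the base, a $G$-valued cocycle for this covering is an ordinary fppf cocycle. So the pullback of $T$ to $X_n$ is classical.
\end{proof}

\subsection{The underlying scheme}

\begin{proposition}
\label{prop:underlying}
Let $C$ be a Kummer model of level $n$, and let $C_0$ be its part of degree zero.
\begin{enumerate}
\item[$(i)$] $\Spec(C_0)$ is a tame $G$-cover extending $t$.
\item[$(ii)$] After shrinking $X$, the torsor $T_C$ is represented by a log scheme whose underlying $G$-scheme is $\Spec(C_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Being a direct summand of $C$, the $R$-module $C_0$ is finite and flat. Taking degree zero in $C[1/x]=F_n$ and $C^G=R_n$ gives $C_0[1/x]=F$ and $C_0^G=R$. Let $M\to M'$ be a surjection of $(C_0,G)$-modules. Since $C$ is Galois, the map of graded modules
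$$
(C\otimes_{C_0}M)^G\longrightarrow(C\otimes_{C_0}M')^G
$$
is surjective. Its part of degree zero is $M^G\to M'^G$, so $C_0$ is tame.

$(ii)$ We divide by $\Gamma$ in two stages, the first a Kummer covering and the second an ordinary torsor. The fiber $\bar C=C\otimes_{R_n}k$ is a graded Galois $k$-algebra. By descent, its only $G$-stable ideals are $0$ and $\bar C$. Let $\Sigma$ be the set of degrees $\sigma$ with $\bar C_\sigma\ne0$. For $\sigma\in\Sigma$ we have $\bar C_\sigma\bar C=\bar C$, that is, $\bar C_\sigma\bar C_{\tau-\sigma}=\bar C_\tau$ for all $\tau$. Hence $\Sigma$ is a subgroup of $(\Z/n\Z)^r$. By Nakayama's lemma over $S$, we may shrink $X$ so that
\begin{enumerate}
\item[(1)] $C$ has an $R_n$-basis of homogeneous elements with degrees in $\Sigma$;
\item[(2)] $C_\sigma C=C$, and hence $C_\sigma C_{-\sigma}=C_0$, for all $\sigma\in\Sigma$.
\end{enumerate}

Let $Q\subseteq\N^r$ be the inverse image of $\Sigma$. It is an fs monoid containing $n\N^r$. Let $R_\Sigma\subseteq R_n$ and $C_\Sigma\subseteq C$ be the sums of the homogeneous parts with degrees in $\Sigma$. Then $R_\Sigma=R\otimes_{\Z[n\N^r]}\Z[Q]$, and the basis in (1) is an $R_\Sigma$-basis of $C_\Sigma$. Therefore
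$$
C=C_\Sigma\otimes_{R_\Sigma}R_n=C_\Sigma\otimes_{\Z[Q]}\Z[\N^r].
$$
Let $P'$ be $\Spec(C_\Sigma)$ with the chart $Q\to C_\Sigma$, $a\mapsto z^a$. By (L2), $P_C\to P'$ is a torsor under the subgroup $\Diag(\Z^r/Q^{\rm gp})$ of $\Gamma$. The quotient group $\Diag(\Sigma)$ acts on $P'$ through the grading, and $T_C=P'/\Diag(\Sigma)$.

The equalities $C_\sigma C_{-\sigma}=C_0$ are the criterion for $\Spec(C_\Sigma)\to\Spec(C_0)$ to be an fppf $\Diag(\Sigma)$-torsor \cite[Exp.~VIII, \S4]{sga3}. The action of $\Diag(\Sigma)$ on $P'$ is thus a descent datum for its log structure. By (L4) we get a log structure on $\Spec(C_0)$ for which $P'\to\Spec(C_0)$ is a strict $\Diag(\Sigma)$-torsor. By (L1) the resulting log scheme maps to $X(\log D)$ and represents $P'/\Diag(\Sigma)=T_C$. Finally, $P_C\to T_C$ is $G$-equivariant, so $G$ acts on $C_0$ by restriction of its action on $C$.
\end{proof}

\begin{remark}
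The monoid $Q$ plays locally the role of the system of denominators that Mehidi attaches to a representable log flat torsor \cite[Thm.~3.1]{meh2}. Here it is read from the fiber of $C$, and serves to prove representability.
\end{remark}


\section{Extending torsors across a divisor}
\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

We first construct Kummer models.

\begin{proposition}
\label{prop:existence}
In the local situation, assume condition $(c)$ of Theorem~\ref{thm:main}. After shrinking $X$, the torsor $t$ has a Kummer model of level $n=N$.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $R$, and let $\p$ run over the finitely many generic points of $D$. For each $\p$, one of the $x_i$ is a uniformizer of $R_\p$. Apply Proposition~\ref{prop:dvr} to $R_\p$, with $\pi=x_i$ and $L=F\otimes_RK$. Then extend scalars along the map $R'\to R_n\otimes_RR_\p$ given by $w\mapsto z_i^{n/e}$. We obtain a graded $G$-stable subalgebra $C(\p)$ of $F_n\otimes_RK$ which is Galois over $R_n\otimes_RR_\p$. Put
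$$
C=F_n\cap\bigcap_\p C(\p).
$$
This is a graded $G$-stable $R_n$-subalgebra of $F_n$. Since localization commutes with finite intersections, we have $C[1/x]=F_n$ and $C_\p=C(\p)$.

To see that $C$ is finite over $R$, choose a finite $R$-submodule $E\subseteq F_n$ with $E[1/x]=F_n$, and an integer $m\ge0$ such that $x^mC(\p)\subseteq E_\p$ for all $\p$. Then $x^mC\subseteq E_\q$ for every prime $\q$ of height one of $R$, so $x^mC$ lies in the finite module $E^{\vee\vee}$.

The finite torsion-free $S$-module $C_S=C\otimes_{R_n}S$ is the intersection of its localizations $C_S[1/x]$ and $C_S\otimes_RR_\p$. Each of these is Galois, hence projective, over the corresponding localization of $S$. Every prime of height $\le1$ of $S$ survives in one of these localizations, since it lies over a prime of height $\le1$ of $R$. So $C_S$ is Galois at these primes, and is the intersection of its localizations at them, hence reflexive. By Proposition~\ref{prop:purity}, $C_S$ is Galois over $S$. Freeness of $C$ and bijectivity of $j_C$ then hold over a neighborhood of $\xi$.
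\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to an arbitrary $X$.

\smallskip
\emph{Uniqueness.} Let $T$ and $T'$ be log flat extensions of $t$. In the local situation, Proposition~\ref{prop:dictionary} gives $T\simeq T_C$ and $T'\simeq T_{C'}$ for Kummer models of the same level. By Lemma~\ref{lem:contains}, $C=C'$ after shrinking. So $T$ and $T'$ are isomorphic \'etale locally on $X$. Extensions have no nontrivial automorphisms, again by Proposition~\ref{prop:dictionary}, so the local isomorphisms glue to a unique isomorphism. The same argument applies over any \'etale $X$-scheme.

\smallskip
\emph{Proof of $(a)\Rightarrow(c)$.} A tame cover $Y$ stays tame over an affine open subset of $X$. Indeed, let $\nu:Y'\to Y$ be the corresponding open immersion. A surjection $\cM\to\cM'$ of equivariant quasi-coherent sheaves on $Y'$ is the restriction of the surjection from $\nu_*\cM$ onto its image in $\nu_*\cM'$, so it induces a surjection on invariants. Thus the algebra of $Y'$ is tame, and so are its localizations at the generic points of $D$.

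\smallskip
\emph{Proof of $(c)\Rightarrow(b)$.} Condition $(c)$ is preserved by \'etale base change, since tameness of algebras is. By Propositions~\ref{prop:existence} and~\ref{prop:dictionary}, log flat extensions of $t$ exist \'etale locally on $X$. They glue by uniqueness.

\smallskip
\emph{Proof of $(b)\Rightarrow(a)$.} By Propositions~\ref{prop:dictionary} and~\ref{prop:underlying}, $t^{\log}$ is represented, \'etale locally on $X$, by a log scheme whose underlying $G$-scheme $\Spec(C_0)$ is a tame cover extending $t$. Finite flat schemes and log structures satisfy \'etale descent. So $t^{\log}$ is representable, and its underlying scheme $f:Y_0\to X$ is finite and flat. The formation of $(f_*\cM)^G$ commutes with flat base change. Hence the equality $(f_*\cO_{Y_0})^G=\cO_X$ and the exactness of this functor can be checked \'etale locally, and $Y_0$ is a tame $G$-cover.

\smallskip
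\emph{The universal property.} Let $Y$ be a tame $G$-cover extending $t$. By flatness, the $\cO_X$-algebras of $Y$ and $Y_0$ are $G$-stable subalgebras of the direct image of $\cO_t$ on $X$. So a morphism of extensions $Y_0\to Y$ exists if and only if the first is contained in the second, and it is then unique and $G$-equivariant. The inclusion can be checked \'etale locally. In the local situation, with $Y=\Spec(A)$ and $Y_0=\Spec(C_0)$, Lemma~\ref{lem:contains} gives $A\subseteq C\cap F=C_0$ after shrinking.
\end{proof}

\begin{remark}
The last step does not use the tameness of $Y$. Thus $Y_0$ is initial among all finite flat $G$-schemes over $X$ which extend $t$.
\end{remark}

\subsection{Linearly reductive group schemes}

The equivalence \cite[Thm.~2.8]{gz}, which is the starting point of the original proof, now comes out as a consequence. Recall that $G$ is linearly reductive over a ring if $M\mapsto M^G$ is exact on all $G$-modules over that ring.

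\begin{corollary}
Assume that $G$ is linearly reductive over $\cO_{X,\eta}$ for each generic point $\eta$ of $D$. Then restriction is an equivalence from log flat $G$-torsors on $X(\log D)$ to fppf $G$-torsors on $U$.
\end{corollary}

\begin{proof}
Full faithfulness is the uniqueness assertion of Theorem~\ref{thm:main}. For essential surjectivity we check $(c)$. Let $L$ be the algebra of $t$ over the fraction field of $\cO_{X,\eta}$. Any lattice in $L$ generates under $\cH$ a $G$-stable lattice $M$. Then $(M:M)$ is a $G$-order in $L$, and it is tame by the hypothesis on $G$.
\end{proof}


\end{document}
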